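\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{\bf The least mass of standing waves for the cubic\\
fourth-order Schr\"odinger equation with mixed dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the infimum of the mass $\|u\|_{L^2}^2$ over all nontrivial
solutions of
\[
(\Delta+1)^2u+cu=|u|^2u,\qquad u\in H^2(\R^N;\mathbb C),\quad c\in\R,
\]
for $N=3,4$. No minimality or symmetry of $u$ is assumed, and $c$ may have
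either sign. In $\R^3$ there is a solution of mass $m$ if and only if $m>8$.
In $\R^4$ the infimum is $4\pi^2$ and is not attained. For $N=3$ and $m$
slightly larger than $8$, we also prove that the solution of mass $m$ is
unique and radial up to translation and phase, and that
$m-8\sim\frac{18}{\pi}\sqrt c\,\log\frac1c$.

\bigskip\noindent
{\it Key words\,:} biharmonic Schr\"odinger equation, normalized solutions,
non-existence, uniqueness, sharp Stein--Tomas inequality
\end{abstract}

\section{Introduction and main results}

For the cubic Schr\"odinger equation in the plane, the least mass of a
standing wave has been known since \cite{W}. By the Pohozaev identity, every
solution $u\in H^1(\R^2)$ of $-\Delta u+cu=|u|^2u$ has zero energy. The sharp
Gagliardo--Nirenberg inequality then shows that no nontrivial solution has
less mass than the ground state. Since standing waves do not disperse, their
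least mass is an upper bound for any mass threshold for scattering.

Fourth-order dispersion was added to the equation in connection with laser
beams in Kerr media, see \cite{FIP,KS}. When the two dispersive terms compete,
the equation can be normalized to
$i\psi_t=\Delta^2\psi+2\Delta\psi-|\psi|^2\psi$. Its standing waves
$\psi=e^{i(1+c)t}u(x)$ are given by
\begin{equation}\label{eq}
(\Delta+1)^2u+cu=|u|^2u,\qquad u\in H^2(\R^N;\mathbb C)\setminus\{0\},\quad c\in\R .
\end{equation}
For real $u$ this is also a stationary Swift--Hohenberg equation. The symbol
of the linear part is minimal on the whole unit sphere. We write $\|\cdot\|_p$
for the norm of $L^p(\R^N)$ and call $\|u\|_2^2$ the mass of $u$.

Solutions of prescribed mass have been studied mainly through the problem
\begin{equation}\label{min}
e(m):=\inf\Big\{\|(\Delta+1)u\|_2^2-\tfrac12\|u\|_4^4\ \Big|\
u\in H^2(\R^N),\ \|u\|_2^2=m\Big\},
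\end{equation}
see \cite{BFJ,FJMM}. For $N=3,4$, Fern\'andez, Jeanjean, Mandel and Mari\c s
\cite[Theorem 1.2]{FJMM} found numbers $0<m_0<k_*\le\infty$, with $k_*=\infty$
for $N=3$, such that
\begin{equation}\label{fjmm}
\begin{cases}
e(m)=0&\text{if }0<m\le m_0,\\
e(m)\text{ is attained by a solution of \eqref{eq}}&\text{if }m_0<m<k_*.
\end{cases}
\end{equation}
They also showed that there is no minimizer for $m<m_0$. Here $2/m_0$ is the
best constant in their inequality
\begin{equation}\label{gn}
\|u\|_4^4\le C\|u\|_2^2\,\|(\Delta+1)u\|_2^2 ,
\end{equation}
which they derived from the Stein--Tomas theorem. For $N=1,2$ and $N=5,6,7$,
the same paper gives solutions of \eqref{eq} of arbitrarily small mass.

Another line of work concerns least action solutions for fixed $c>0$. For the
nonlinearity $|u|^{p-2}u$, Lenzmann and Weth \cite{LW} related the least action
as $c\to0$ to the best Stein--Tomas constant. They proved that least action
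solutions are not radial if $2<p<\frac{2N+2}{N-1}$ and $c$ is small. See
\cite{MO} for further symmetry breaking, and the recent preprints \cite{KR,X}
for the mass of least action solutions.

These results concern minimizers, and they leave open how small the mass of a
general solution of \eqref{eq} can be when $N=3,4$. The argument from the
second-order case does not carry over, because the Pohozaev identity no longer
determines the sign of the functional in \eqref{min}. Testing \eqref{eq} with
$u$ and using \eqref{gn} gives only $\|u\|_2^2\ge m_0/2$ for $c\ge0$. It gives
no such bound for $c<0$, where the frequency is embedded in the continuous
spectrum. Our first theorem answers this question. Put
\[
m_3:=8,\qquad m_4:=4\pi^2 .
\]

\begin{thm}\label{T1}
Let $N\in\{3,4\}$.

\medskip\noindent
\emph{(i)} Every solution $(c,u)$ of \eqref{eq} satisfies $\|u\|_2^2>m_N$.

\medskip\noindent
\emph{(ii)} We have $m_N<k_*$, and every $m\in(m_N,k_*)$ is the mass of a
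solution. In particular, for $N=3$, equation \eqref{eq} has a solution of mass
$m$ if and only if $m>8$.
\end{thm}

The second theorem describes all solutions in $\R^3$ whose mass is close to the
threshold. Their limiting profile, which does not belong to $L^2(\R^3)$, is
\[
U_0(x):=A\,\frac{\sin|x|}{|x|},\qquad A:=\frac2{\sqrt\pi}.
\]

\begin{thm}\label{T2}
Let $N=3$. There is $\delta>0$ with the following properties.

\medskip\noindent
\emph{(i)} For each $m\in(8,8+\delta)$ there are $c_m>0$ and a real radial
function $u_m$ such that the solutions of \eqref{eq} of mass $m$ are exactly
the pairs $(c_m,e^{i\vartheta}u_m(\cdot-y))$ with $\vartheta\in\R$ and
$y\in\R^3$.

\medskip\noindent
\emph{(ii)} The map $m\mapsto c_m$ is strictly increasing. As $m\downarrow8$,
we have $c_m\to0$,
\[
c_m^{-1/4}u_m\to U_0\ \text{ in }L^4(\R^3),\qquad
m-8=\Big(\frac{18}{\pi}+o(1)\Big)\sqrt{c_m}\,\log\frac1{c_m}.
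\]
\end{thm}

\begin{rem}
(i) Theorem \ref{T1} (i) comes from a linear estimate,
Proposition \ref{key}. It therefore remains true if $|u|^2u$ is replaced by
$Vu$ with $0\le V\le|u|^2$, which includes saturable nonlinearities. Summing
the linear estimate over the components shows also that every nontrivial
solution of a system
\[
(\Delta+1)^2u_j+c_ju_j=\Big(\sum_{k=1}^n|u_k|^2\Big)u_j,\qquad j=1,\dots,n,
\]
has total mass larger than $m_N$, whatever the real numbers $c_j$ are.

\medskip\noindent
(ii) For $N=3$, the set of minimizers of \eqref{min} is orbitally stable
\cite{FJMM}. By Theorem \ref{T2}, this set is a single orbit when
$8<m<8+\delta$.

\medskip\noindent
(iii) Only standing waves are considered here. We do not exclude travelling
waves of mass below $m_N$, and we do not prove scattering below this mass.
\end{rem}

We close the introduction with an outline of the proofs. As in \cite{FJMM,LW},
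we decompose frequency space into spheres and use the Stein--Tomas inequality
on each of them. We apply it to the nonlinear term, and obtain a pointwise
bound for the spectral density of an arbitrary solution. We then estimate the
mass under this pointwise constraint in the manner of the bathtub principle
\cite[Theorem 1.14]{LL}. This reduces Theorem \ref{T1} to showing that a
one-dimensional integral stays strictly below its value in the vanishing
limit, where the amplitude tends to zero and the frequencies collapse onto the
unit sphere. The explicit thresholds come from the sharp extension inequalities
of Foschi \cite{F} and of Carneiro and Oliveira e Silva \cite{CO}. The same
integral shows that all solutions of nearly least mass are close to the
vanishing limit. There we use the compactness theorem of \cite{CS2,FLS}, a
nondegeneracy argument and an expansion of the mass along a radial branch.

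\section{Proof of Theorem \ref{T1}}\label{sec2}

Throughout this section $N\in\{3,4\}$. The main step is the following bound,
which holds for every eigenfunction of $(\Delta+1)^2-V$.

\begin{prop}\label{key}
Let $0\le V\in L^2(\R^N)$ and $c\in\R$. If $u\in H^2(\R^N)\setminus\{0\}$
satisfies $(\Delta+1)^2u+cu=Vu$, then
\[
\int_{\R^N}V|u|^2\,dx<\frac1{m_N}\|V\|_2^2\,\|u\|_2^2 .
\]
\end{prop}

We first state the known results that we need. The Fourier transform is
normalized to be unitary, and $\sigma$ is the surface measure on $S^{N-1}$. By
the Stein--Tomas theorem,
\[
\E h(x):=(2\pi)^{-N/2}\int_{S^{N-1}}e^{ix\cdot\theta}h(\theta)\,d\sigma(\theta)
\]
defines a bounded operator $\E:L^2(S^{N-1})\to L^4(\R^N)$. Its adjoint $\E^*$
is the restriction of the Fourier transform to the sphere. Set
$\kappa_N:=\frac\pi2\|\E\|^2$.
\begin{itemize}
\item[(E1)] The norm of $\E$ is attained exactly at the nonzero multiples of
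the functions $e^{iy\cdot\theta}$, $y\in\R^N$. See \cite{F,CS2} for $N=3$ and
\cite{CO} for both dimensions.
\item[(E2)] For $N=3$, every normalized maximizing sequence $(h_n)$ for $\E$
has a subsequence along which $e^{iy_n\cdot\theta}h_n$ converges in $L^2(S^2)$
for suitable $y_n\in\R^3$. See \cite{CS2}, or \cite[Theorem 1.1]{FLS} and the
discussion following it.
\item[(E3)] By \cite[Theorem 1.3]{LW}, with the constant identified there,
\[
\inf_{u\in H^2(\R^N)\setminus\{0\}}
\frac{\|(\Delta+1)u\|_2^2+c\|u\|_2^2}{\|u\|_4^2}
=(\kappa_N^{-1}+o(1))\sqrt c\qquad\text{as }c\downarrow0 .
\]
\end{itemize}

On $\{|\xi|<2\}$, the convolution $\sigma*\sigma$ equals $2\pi/|\xi|$ for $N=3$
and $4\pi(1-|\xi|^2/4)^{1/2}/|\xi|$ for $N=4$. Hence
$\|\E1\|_4^4=(2\pi)^{-N}\|\sigma*\sigma\|_2^2$ equals $4$ and $2$,
respectively, and (E1) gives
\begin{equation}\label{kappa}
\kappa_3=\frac14,\qquad \kappa_4=\frac{\sqrt2}{4\pi},\qquad
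m_N=\frac1{2\kappa_N^2}.
\end{equation}

We denote the spectral density of a function $f$ with respect to $-\Delta$ by
\[
\mu_f(\lambda):=\frac12\lambda^{\frac N2-1}
\int_{S^{N-1}}|\hat f(\sqrt\lambda\,\theta)|^2\,d\sigma(\theta),\qquad\lambda>0 .
\]
Thus $\int\Phi(|\xi|^2)|\hat f|^2d\xi=\int_0^\infty\Phi\,\mu_f\,d\lambda$ for
$\Phi\ge0$. Put $\gamma:=\frac N4-1\in\{-\frac14,0\}$.

\begin{lem}\label{dens}
Let $f\in L^{4/3}(\R^N)$ and
$f^\lambda(x):=\lambda^{-3N/8}f(x/\sqrt\lambda)$. For a.e.\ $\lambda>0$,
\[
\mu_f(\lambda)=\frac12\lambda^\gamma\|\E^*f^\lambda\|_{L^2(S^{N-1})}^2
\le\frac{\kappa_N}{\pi}\lambda^\gamma\|f\|_{4/3}^2 .
\]
\end{lem}

\begin{proof}
We have $\widehat{f^\lambda}(\xi)=\lambda^{N/8}\hat f(\sqrt\lambda\,\xi)$, which
gives the identity for Schwartz functions. It extends to $L^{4/3}$ by density
and the Hausdorff--Young inequality. The bound follows from
$\|f^\lambda\|_{4/3}=\|f\|_{4/3}$.
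\end{proof}

The next lemma is the comparison with the vanishing limit. For $a,b>0$, let
\[
I(a,b):=\frac{2\sqrt a}{\pi}\int_{\{\lambda>0,\ (\lambda-1)^2>b\}}
\frac{(\lambda-1)^2-b}{\big((\lambda-1)^2-b+a\big)^2}\,\lambda^\gamma\,d\lambda .
\]

\begin{lem}\label{calc}
\emph{(i)} For every $c>0$,
$\displaystyle\int_0^\infty\frac{\lambda^\gamma\,d\lambda}{(\lambda-1)^2+c}
<\frac\pi{\sqrt c}$.

\medskip\noindent
\emph{(ii)} For all $a,b>0$, we have $I(a,b)<1$.

\medskip\noindent
\emph{(iii)} If $I(a_n,b_n)\to1$, then $a_n\to0$ and $b_n/a_n\to0$.
\end{lem}

The proof is elementary and is given in Appendix \ref{app}.

\begin{proof}[\bf Proof of Proposition \ref{key}]
Set
\[
f:=Vu,\quad P:=\int_{\R^N}V|u|^2dx,\quad a:=\kappa_N^2\|V\|_2^2,\quad
w(\lambda):=(\lambda-1)^2+c .
\]
The number $P$ is finite since $H^2\subset L^4$, and H\"older's inequality gives
\[
\|f\|_{4/3}^2\le\|V^{1/2}\|_4^2\,\|V^{1/2}u\|_2^2=\|V\|_2\,P .
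\]
The equation reads $w(|\xi|^2)\hat u=\hat f$. As $w(|\xi|^2)\ne0$ almost
everywhere, we have $f\neq0$, so $P>0$ and $a>0$. By Lemma \ref{dens},
\begin{equation}\label{obst}
w(\lambda)^2\mu_u(\lambda)=\mu_f(\lambda)\le\frac{P\sqrt a}{\pi}\,\lambda^\gamma
\qquad\text{for a.e. }\lambda>0 .
\end{equation}
Testing the equation with $u$ gives $P=\int_0^\infty w\mu_u\,d\lambda$, and this
integral converges absolutely.

We claim that $c<a$. This is clear if $c\le0$. If $c>0$, then \eqref{obst} and
Lemma \ref{calc} (i) yield
\[
P\le\frac{P\sqrt a}{\pi}\int_0^\infty\frac{\lambda^\gamma}{w}\,d\lambda
<P\sqrt{\frac ac},
\]
which proves the claim.

Discarding the set $\{w\le a\}$, which contains any zeros of $w$, and using
\eqref{obst} on its complement, we obtain
\[
P-a\|u\|_2^2=\int_0^\infty(w-a)\mu_u\,d\lambda
\le\frac{P\sqrt a}{\pi}\int_{\{w>a\}}\frac{w-a}{w^2}\,\lambda^\gamma d\lambda
=\frac P2\,I(a,a-c).
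\]
In view of \eqref{kappa}, this means
\begin{equation}\label{quant}
\frac{\|V\|_2^2\,\|u\|_2^2}{m_NP}\ge2-I(a,a-c).
\end{equation}
The right-hand side is larger than $1$ by Lemma \ref{calc} (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
(i) Apply Proposition \ref{key} with $V=|u|^2$, for which
$\int V|u|^2dx=\|V\|_2^2$.

(ii) Let $m>m_N$. By (E3) and homogeneity, there are $c_n\downarrow0$ and
$v_n\in H^2(\R^N)$ of mass $m$ such that $X_n:=\|(\Delta+1)v_n\|_2^2>0$ satisfies
\[
2\sqrt{c_nmX_n}\le X_n+c_nm\le(\kappa_N^{-1}+o(1))\sqrt{c_n}\,\|v_n\|_4^2 .
\]
By \eqref{kappa}, $\frac12\|v_n\|_4^4\ge(m/m_N-o(1))X_n$. Hence $e(m)<0$, and
\eqref{fjmm} shows that $m>m_0$. Therefore $m_0\le m_N$. On the other hand,
every number in $(m_0,k_*)$ is the mass of a solution, so (i) gives
$m_0\ge m_N$. Thus $m_0=m_N$, and (ii) follows from \eqref{fjmm}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec3}

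From now on $N=3$. We write $\ip fg:=\int\bar fg\,dx$, and $C$ denotes
constants independent of the parameter $\e\in[0,1]$.

For $\e>0$, put $G_\e:=\e((\Delta+1)^2+\e^2)^{-1}$. Since
$L^{4/3}\subset H^{-2}$, the pair $(c,u)=(\e^2,\sqrt\e\,U)$ solves \eqref{eq} if
and only if
\begin{equation}\label{int}
U=G_\e(|U|^2U),\qquad U\in L^4(\R^3)\setminus\{0\}.
\end{equation}
The operator $G_\e$ is the imaginary part of $(-\Delta-1-i\e)^{-1}$. Hence it is
the convolution with
\[
g_\e(x):=\frac{\im e^{i\zeta|x|}}{4\pi|x|},\qquad \zeta:=\sqrt{1+i\e},
\]
where $|\zeta-1|\le\e$ and $\im\zeta\ge\e/3$. We define $G_0$ by the same
formula, so that $G_0=\frac\pi2\E\E^*$. By inspection and dominated convergence,
\begin{equation}\label{g}
|g_\e(x)|+|\nabla g_\e(x)|\le\frac C{1+|x|},\qquad
g_\e\to g_0\ \text{ in }W^{1,4}(\R^3)\ \text{ as }\e\to0 .
\end{equation}
Lemmas \ref{dens} and \ref{calc} (i) give
$0\le\ip f{G_\e f}\le\frac14\|f\|_{4/3}^2$ for $\e>0$, and \eqref{kappa} gives
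the same for $\e=0$. The Cauchy--Schwarz inequality for this form then yields
\begin{equation}\label{bd}
\|G_\e f\|_4\le\tfrac14\|f\|_{4/3},\qquad0\le\e\le1 .
\end{equation}
Note also that $\|U_0\|_4^4=16$, because
$\int_0^\infty r^{-2}\sin^4r\,dr=\pi/4$.

We begin by constructing a radial branch and computing its mass.

\begin{prop}\label{branch}
There are $\e_0>0$ and a continuous curve $[0,\e_0]\ni\e\mapsto U_\e\in L^4(\R^3)$
of real radial solutions of \eqref{int} which starts at $U_0$. The mass
$M(\e):=\e\|U_\e\|_2^2$ is of class $C^1$ on $(0,\e_0]$, and
\[
M(\e)\to8,\qquad M'(\e)=\Big(\frac{36}\pi+o(1)\Big)\log\frac1\e
\qquad\text{as }\e\downarrow0 .
\]
\end{prop}

\begin{proof}
In this proof a prime denotes $\partial_\e$, and $L:=\log(1/\e)$.

\smallskip\noindent
{\bf Step 1: the radial kernel.}
For radial $f$ we have $r\,(G_\e f)(r)=\int_0^\infty K_\e(r,s)\,sf(s)\,ds$, where
\[
K_\e(r,s):=\frac12\int_{|r-s|}^{r+s}\im e^{i\zeta t}\,dt .
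\]
This kernel is symmetric, and
\begin{equation}\label{K}
K_\e(r,s)=\im\frac{e^{i\zeta r}\sin\zeta s}{\zeta}\quad(s\le r),\qquad
K_0(r,s)=\sin r\,\sin s .
\end{equation}
Put $r_*:=\min\{r,1\}$ and $\Theta:=\min\{1,\e(1+r+s)\}$. We claim that
\begin{equation}\label{Kb}
|\e^j\partial_\e^jK_\e|\le Cr_*s_*\Theta^j\quad(j=0,1,2),\qquad
|K_\e-K_0|\le Cr_*s_*\Theta .
\end{equation}
Indeed, if $H$ is $e^{i\zeta t}$ or $e^{i\zeta t}/\zeta$, then
\[
|\e^j\partial_\e^jH|\le C\e^j(1+t)^je^{-\e t/3}\le C\min\{1,\e(1+t)\}^j .
\]
For $r,s\ge1$ we apply this to the primitive $e^{i\zeta t}/(i\zeta)$. If exactly
one of $r,s$ is less than $1$, we apply it to the integrand, on an interval of
length $2\min\{r,s\}$. If $r,s<1$, we use instead
$|\partial_\e^j\im e^{i\zeta t}|\le Ct$ for $t\le2$. This proves the first bound
in \eqref{Kb}. The second follows from the case $j=0$ and from integrating the
case $j=1$ in $\e$.

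By \eqref{Kb} and dominated convergence,
$K_\e(|x|,|y|)/(|x||y|)$ is continuous in $\e\in[0,1]$ with values in
$L^4(\R^3\times\R^3)$. Hence $G_\e:L^{4/3}_{\rm rad}\to L^4_{\rm rad}$ is norm
continuous on $[0,1]$. For $\e>0$ it depends smoothly on $\e$, even as an
operator from $H^{-2}$ to $H^2$.

\smallskip\noindent
{\bf Step 2: the branch.}
By \eqref{K}, $G_0f=\frac1{16}\ip{U_0}fU_0$ for radial $f$. Thus
$U_0=G_0(U_0^3)$, and $\Pi h:=G_0(U_0^2h)$ is a projection of rank one on
$L^4_{\rm rad}$. In particular $1-3\Pi$ is invertible. We apply the implicit
function theorem to $U-G_\e(U^3)$ on real radial functions. It gives a continuous
curve $U_\e$ of solutions, which is $C^1$ for small $\e>0$.

Set $f:=U_\e^3$ and $q(r):=rf(r)$. From \eqref{Kb} with $j=0$ and H\"older's
inequality,
\begin{equation}\label{dec}
|U_\e(r)|\le\frac C{1+r},\qquad\text{and hence}\qquad |q(r)|\le\frac C{(1+r)^2}.
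\end{equation}
Since $\Theta\le\min\{1,\e r\}+\min\{1,\e(1+s)\}$, we have for small $\e$
\begin{equation}\label{Th}
\int_0^\infty\frac{\Theta\,ds}{(1+s)^2}\le\min\{1,\e r\}+C\e L,\qquad
\int_0^\infty\!\!\int_0^\infty\frac{\Theta^2\,dr\,ds}{(1+r)^2(1+s)^2}\le C\e .
\end{equation}
We also have $f\to U_0^3$ in $L^{4/3}$. Writing $K_\e=K_0+(K_\e-K_0)$ in the
equation, we therefore obtain, uniformly in $r$,
\begin{equation}\label{prof}
\int_0^\infty q(s)\sin s\,ds=A+o(1),\qquad rU_\e(r)=A\sin r+O(\e r)+o(1).
\end{equation}

\smallskip\noindent
{\bf Step 3: the logarithmic term.}
We show that
\begin{equation}\label{T}
T:=\ip f{G_\e'f}=8\pi\iint_{s<r}K_\e'(r,s)\,q(r)q(s)\,ds\,dr
=-\Big(\frac{24}\pi+o(1)\Big)L .
\end{equation}
By \eqref{Kb} and \eqref{dec}, the regions $r<1$ and $r>1/\e$ contribute $O(1)$.
For $1\le r\le1/\e$ and $s<r$, we differentiate \eqref{K}, using
$\zeta'=i/(2\zeta)$, and get
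\[
K_\e'=-\frac r2\im\frac{e^{i\zeta r}\sin\zeta s}{\zeta^2}+O(1+s)
=-\frac r2\sin r\,\sin s+O(\e r^2+1+s).
\]
By \eqref{dec}, the error term contributes $O(1)$. So does extending the
$s$-integral in the main term from $(0,r)$ to $(0,\infty)$. Hence \eqref{prof}
gives
\[
T=-4\pi(A+o(1))\int_1^{1/\e}\frac{(rU_\e)^3\sin r}{r}\,dr+O(1)
=-4\pi A^4\int_1^{1/\e}\frac{\sin^4r}{r}\,dr+o(L).
\]
The last integral is $\frac38L+O(1)$ and $A^4=16/\pi^2$, so \eqref{T} follows.

\smallskip\noindent
{\bf Step 4: the mass.}
Comparing symbols, we find $2\e G_\e^2=G_\e-\e G_\e'$. Therefore
\[
M(\e)=\tfrac12\ip f{(G_\e-\e G_\e')f}=\tfrac12\|U_\e\|_4^4-\tfrac12\e T\to8,
\]
and
\begin{equation}\label{M'}
M'(\e)=\ip{f'}{U_\e}-\e\ip{f'}{G_\e'f}-\tfrac12\e\ip f{G_\e''f}.
\end{equation}
We have $f'=3U_\e^2U_\e'$ and $U_\e'=G_\e'f+G_\e f'$. Thus
\[
\ip{f'}{U_\e}=3\ip{U_\e'}f=3T+3\ip{f'}{U_\e},
\]
so the first term in \eqref{M'} equals $-\frac32T$. The third term is $O(1)$ by
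\eqref{Kb}, \eqref{dec} and \eqref{Th}.

For the second term, put $Y:=U_\e U_\e'$ and $Z:=U_\e G_\e'f$. Then
\[
(1-3U_\e G_\e U_\e)Y=Z\qquad\text{in }L^2_{\rm rad}.
\]
By Step 1, $U_\e G_\e U_\e$ converges in operator norm on $L^2_{\rm rad}$ to the
orthogonal projection onto $U_0^2$. Hence $\|Y\|_2\le C\|Z\|_2$ for small $\e$.
Using \eqref{Kb}, \eqref{dec} and \eqref{Th} once more, we get
\[
\e|\ip{f'}{G_\e'f}|=3\e|\ip YZ|\le C\e\|Z\|_2^2
\le\frac C\e\int_0^\infty\frac{(\min\{1,\e r\}+\e L)^2}{(1+r)^2}\,dr\le C .
\]
Thus $M'(\e)=-\frac32T+O(1)$, and \eqref{T} completes the proof.
\end{proof}

To compare an arbitrary solution with this branch, we need the linearization at
$U_0$ without symmetry. The calculation corresponds to the second variation of
the extension inequality at the constant function, which was studied in
\cite{CS1}. We include a short proof.

\begin{lem}\label{nd}
If $D\in L^4(\R^3)$ satisfies $D=G_0\big(U_0^2(2D+\bar D)\big)$, then
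$D=b\cdot\nabla U_0+ib_0U_0$ with $b\in\R^3$ and $b_0\in\R$.
\end{lem}

\begin{proof}
The functions $\re D$ and $\im D$ solve $d=\beta G_0(U_0^2d)$ with $\beta=3$ and
$\beta=1$, respectively. Such a function has the form $d=\E h$ with
$h\in L^2(S^2)$ and $h=\beta Bh$, where $B:=\frac\pi2\E^*U_0^2\E$.

The operator $B$ commutes with rotations, so it acts as a scalar on the
spherical harmonics $Y_\ell$ of each degree $\ell$. With $P_\ell$ the Legendre
polynomial,
\[
\E Y_\ell(x)=\sqrt{\frac2\pi}\,i^\ell j_\ell(|x|)\,Y_\ell\Big(\frac x{|x|}\Big),
\qquad j_\ell(r)=\frac1{2i^\ell}\int_{-1}^1e^{irt}P_\ell(t)\,dt .
\]
Hence this scalar is $A^2\int_0^\infty j_\ell(r)^2\sin^2r\,dr$. Put
$p:=P_\ell1_{[-1,1]}$. The function $j_\ell(r)\sin r$ is the Fourier integral of
$(p(t-1)-p(t+1))/(4i^{\ell+1})$, and the two translates do not overlap. By
Plancherel's theorem,
\[
\int_0^\infty j_\ell(r)^2\sin^2r\,dr=\frac\pi8\int_{-1}^1P_\ell^2\,dt
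=\frac\pi{4(2\ell+1)} .
\]
So $B=\frac1{2\ell+1}$ in degree $\ell$. Therefore $h$ has degree one if
$\beta=3$ and degree zero if $\beta=1$, which is the assertion.
\end{proof}

\begin{prop}\label{uniq}
Let $0<\e_n\to0$, let $W_n$ solve \eqref{int} with $\e=\e_n$, and assume that
$\|W_n\|_4^4\to16$. Then for large $n$, $W_n=U_{\e_n}$ up to a translation and a
constant phase.
\end{prop}

\begin{proof}
Suppose that the conclusion fails along a subsequence. We pass to further
subsequences without changing notation.

\smallskip\noindent
{\bf Step 1: convergence to $U_0$.}
Put $f_n:=|W_n|^2W_n$. Then $\|f_n\|_{4/3}\to8$ and
$\ip{f_n}{G_{\e_n}f_n}\to16$. By Lemma \ref{dens}, this means that
$\int_0^\infty\tau_n\,d\nu_n\to1$, where
\[
\tau_n(\lambda):=\frac{\|\E^*f_n^\lambda\|_{L^2(S^2)}^2}{\|\E\|^2\|f_n\|_{4/3}^2}\le1,
\qquad
d\nu_n:=\frac{\e_n\lambda^{-1/4}\,d\lambda}{\pi((\lambda-1)^2+\e_n^2)} .
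\]
By Lemma \ref{calc} (i), $\nu_n$ has total mass less than $1$. Its mass outside
any neighbourhood of $\lambda=1$ tends to zero. Hence there are $\lambda_n\to1$
with $\tau_n(\lambda_n)\to1$.

Let $h_n$ be $\E^*f_n^{\lambda_n}$ divided by its norm. Then
$\ip{f_n^{\lambda_n}}{\E h_n}\to8\|\E\|$, so $(h_n)$ is a maximizing sequence for
$\E$. By (E1) and (E2), after translating $W_n$ and changing its phase, $h_n$
converges to a positive constant. Thus $\E h_n\to\frac12\|\E\|U_0$ in $L^4$, and
\[
\ip{f_n^{\lambda_n}}{U_0}\to16=\|U_0^3\|_{4/3}\|U_0\|_4,\qquad
\|f_n^{\lambda_n}\|_{4/3}\to\|U_0^3\|_{4/3}.
\]
Uniform convexity gives $f_n^{\lambda_n}\to U_0^3$ in $L^{4/3}$. Since
$\lambda_n\to1$, also $f_n\to U_0^3$ in $L^{4/3}$, and hence $W_n\to U_0$ in
$L^4$.

By \eqref{g}, the functions $W_n=g_{\e_n}*f_n$ are $C^1$, vanish at infinity and
converge uniformly to $U_0$. The function $|U_0|$ attains its maximum only at
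the origin. After further translations and changes of phase which tend to the
identity, we may therefore assume that $W_n(0)=\max|W_n|$. In particular,
\begin{equation}\label{norm}
\im W_n(0)=0,\qquad\nabla\re W_n(0)=0 .
\end{equation}
The real radial $C^1$ function $U_{\e_n}$ satisfies \eqref{norm} as well.

\smallskip\noindent
{\bf Step 2: the normalized difference.}
Let $D_n:=(W_n-U_{\e_n})/\|W_n-U_{\e_n}\|_4$, and let $D$ be its weak limit in
$L^4$. Subtracting the equations gives $D_n=G_{\e_n}F_n$ with
\[
F_n:=\overline{W_n}\,(W_n+U_{\e_n})D_n+U_{\e_n}^2\overline{D_n}
=U_0^2(2D_n+\overline{D_n})+o(1)\quad\text{in }L^{4/3}.
\]
Thus $F_n\rightharpoonup F:=U_0^2(2D+\bar D)$ weakly in $L^{4/3}$.

Fix $R>0$. By \eqref{g}, $G_{\e_n}(1_{\{|x|<R\}}F_n)$ converges pointwise to
$G_0(1_{\{|x|<R\}}F)$ and is bounded by $C_R/(1+|x|)$. Hence it converges in
$L^4$. By \eqref{bd}, the contributions of $\{|x|\ge R\}$ to $G_{\e_n}F_n$ and to
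$G_0F$ have $L^4$ norm at most $C\|U_0^2\|_{L^2(|x|\ge R)}+o(1)$. Letting
$R\to\infty$, we conclude that $D_n\to D=G_0F$ strongly in $L^4$. In particular
$\|D\|_4=1$.

It follows that $F_n\to F$ in $L^{4/3}$. By \eqref{g}, $D_n$ and $\nabla D_n$
then converge uniformly, so $D$ satisfies \eqref{norm}. Lemma \ref{nd} gives
$D=b\cdot\nabla U_0+ib_0U_0$. Since $U_0(0)=A$ and the Hessian of $U_0$ at the
origin is $-\frac A3$ times the identity, \eqref{norm} forces $b=0$ and $b_0=0$.
This contradicts $\|D\|_4=1$.
\end{proof}

It remains to show that nearly least mass forces the hypotheses of
Proposition \ref{uniq}.

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $(c_n,u_n)$ be any sequence of solutions of \eqref{eq} with
$\|u_n\|_2^2\to8$. Put $a_n:=\|u_n\|_4^4/16$. The proof of Proposition \ref{key}
with $V=|u_n|^2$ gives $c_n<a_n$ and, by \eqref{quant},
\[
2-\tfrac18\|u_n\|_2^2\le I(a_n,a_n-c_n)<1 .
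\]
Lemma \ref{calc} (iii) yields $a_n\to0$ and $c_n/a_n\to1$. Thus $c_n>0$ for large
$n$, and $\e_n:=\sqrt{c_n}\to0$. The functions $W_n:=u_n/\sqrt{\e_n}$ solve
\eqref{int} and satisfy $\|W_n\|_4^4=16a_n/c_n\to16$. By Proposition \ref{uniq},
$u_n=\sqrt{\e_n}\,U_{\e_n}$ up to translation and phase for large $n$.

By Proposition \ref{branch}, we may decrease $\e_0$ so that $M$ is an increasing
bijection from $(0,\e_0)$ onto $(8,M(\e_0))$. By the preceding paragraph, there
is $\delta\in(0,M(\e_0)-8)$ such that every solution of mass less than $8+\delta$
equals $(\e^2,\sqrt\e\,U_\e)$ for some $\e\in(0,\e_0)$, up to translation and
phase. This proves (i), with $\sqrt{c_m}=M^{-1}(m)$.

Finally, integrating the formula for $M'$ gives
$M(\e)-8=(\frac{36}\pi+o(1))\,\e\log\frac1\e$. Together with $U_\e\to U_0$ in
$L^4$, this proves (ii).
\end{proof}

\appendix

\section{Proof of Lemma \ref{calc}}\label{app}

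We use the variable $x=|\lambda-1|$. The measure $\lambda^\gamma d\lambda$
becomes $\omega(x)\,dx$ on $(0,\infty)$, where
\[
\omega(x):=\begin{cases}(1+x)^\gamma+(1-x)^\gamma&\text{if }0<x<1,\\
(1+x)^\gamma&\text{if }x>1.\end{cases}
\]
Note that $\omega\ge2$ on $(0,1)$ and $\omega\le1$ on $(1,\infty)$. For $0<x<1$,
put
\[
\Omega(x):=\sup_{0<t\le1}\frac{\omega(x)t-2}{t^3}\ \ge\ \omega(x)-2\ \ge\ 0 .
\]

\noindent
{\bf Claim:} {\sl We have $\displaystyle\int_0^1\frac{\Omega(x)}{x^2}\,dx\le\frac45$.}

\smallskip
Maximizing in $t$, we find $\Omega=\omega-2$ if $\omega\le3$ and
$\Omega=\omega^3/27$ if $\omega\ge3$. In both cases
\[
\Omega=\omega-2+\tfrac1{27}(\omega-3)_+^2(\omega+6).
\]
If $\gamma=0$, then $\Omega=0$. Let $\gamma=-1/4$. On $(0,1)$ we have
$\omega-2=\sum_{j\ge1}\alpha_jx^{2j}$ with $\alpha_j>0$. Since
$\frac1{2j-1}\le\frac3{2j+1}$,
\[
\int_0^1\frac{\omega-2}{x^2}\,dx\le3\int_0^1(\omega-2)\,dx
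=4\cdot2^{3/4}-6<0.73 .
\]
For the remaining term, put $z:=(1-x)^{-1/4}$, so that $\omega\le z+1$ and
$dx=4z^{-5}dz$. If $\omega>3$, then $z>2$ and $x>15/16$. Hence this term
contributes at most
\[
\Big(\frac{16}{15}\Big)^2\frac4{27}\int_2^\infty\frac{(z-2)^2(z+7)}{z^5}\,dz
=\Big(\frac{16}{15}\Big)^2\frac4{27}\cdot\frac5{16}<0.06 .
\]
The claim follows.

\medskip\noindent
{\bf Proof of (i).}
The function $x^2/(x^2+c)$ is increasing. Comparing it with its value at $x=1$
and using the claim, we obtain
\[
\frac\pi{\sqrt c}-\int_0^\infty\frac{\omega\,dx}{x^2+c}
=\int_0^\infty\frac{2-\omega}{x^2+c}\,dx
\ge\frac1{1+c}\Big(\int_1^\infty\frac{dx}{x^2}-\int_0^1\frac{\omega-2}{x^2}\,dx\Big)>0 .
\]

\medskip\noindent
{\bf Proof of (ii).}
For $x>\sqrt b$, put $y:=\sqrt{x^2-b}$ and $t:=y/x\in(0,1)$, so that
$dx=t\,dy$. Then $I(a,b)=\frac12\int_0^\infty\omega(x)t\,d\rho(y)$, where
\[
d\rho(y):=\frac{4\sqrt a}\pi\,\frac{y^2\,dy}{(y^2+a)^2}
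\]
is a probability measure on $(0,\infty)$. Therefore
\[
2\big(1-I(a,b)\big)=J_+-J_-,\qquad
J_+:=\int(2-\omega t)_+\,d\rho,\quad J_-:=\int(\omega t-2)_+\,d\rho .
\]
We have $J_+>0$, because $2-\omega t\ge1$ for $x>1$. It thus suffices to prove
\begin{equation}\label{J}
J_-\le\tfrac45J_+ .
\end{equation}
If $b\ge1$, then $J_-=0$. Let $b<1$, and write
\[
d\rho=\chi(y)\,\frac{dx}{t^3x^2},\qquad
\chi(y):=\frac{4\sqrt a}\pi\,\frac{y^4}{(y^2+a)^2}.
\]
The function $\chi$ is increasing. With $\chi_1:=\chi(\sqrt{1-b})$, which is its
value at $x=1$, we get
\[
J_-\le\chi_1\int_0^1\frac{\Omega}{x^2}\,dx\le\frac45\chi_1,\qquad
J_+\ge\chi_1\int_1^\infty\frac{dx}{x^2}=\chi_1 .
\]
This proves \eqref{J}.

\medskip\noindent
{\bf Proof of (iii).}
We omit the index $n$. By \eqref{J}, $I(a,b)\to1$ implies $J_++J_-\to0$. In the
variable $z=y/\sqrt a$, this says that
\begin{equation}\label{L1}
\int_0^\infty|2-\omega(x)t|\,\frac{z^2\,dz}{(1+z^2)^2}\to0 .
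\end{equation}
For $z>a^{-1/2}$ we have $x>1$ and hence $|2-\omega t|\ge1$. It follows that
$a\to0$. Restricting \eqref{L1} to $1\le z\le2$, we also find
\begin{equation}\label{avg}
\frac1{\sqrt a}\int_{\sqrt{a+b}}^{\sqrt{4a+b}}\omega(x)\,dx
=\int_1^2\omega(x)t\,dz\to2 .
\end{equation}
The integral of $\omega$ over an interval of length $l\le1$ is at most
$Cl^{3/4}$. If $b$ stayed away from zero along a subsequence, the interval in
\eqref{avg} would have length $O(a)$, and the left-hand side would be
$O(a^{1/4})$. Hence $b\to0$. Consequently $\omega\to2$ uniformly on this
interval, and \eqref{avg} becomes
\[
\sqrt{4+b/a}-\sqrt{1+b/a}\to1 .
\]
This forces $b/a\to0$. \qed

\end{document}
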